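\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the prime factors of $\lfloor \xi\alpha^n\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi>0$ and $\alpha>1$ be real numbers such that no power of $\alpha$ is rational. We prove that $\lfloor\xi\alpha^n\rfloor$ has a prime factor larger than $\sqrt n$ for infinitely many $n$. For algebraic $\alpha$ we obtain a prime factor larger than $n/(\log n)^{1+\varepsilon}$ for almost all $n$. Both statements come from lower bounds for the number of multiplicatively independent terms, and in the algebraic case our bound is optimal up to a factor $(\log N)^2$. As a special case we show that the product of the numbers $\lfloor\pi^n\rfloor$ with $n\le N$ has $\gg\sqrt N/\log N$ distinct prime factors.
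\end{abstract}

\maketitle

\section{Introduction}

A geometric progression of integers involves only finitely many primes. It is a classical theme that this fails for sequences which are merely close to being geometric. Table~\ref{table:refs} lists some results in this direction.

\begin{table}[h]
\caption{Earlier results on prime factors}\label{table:refs}
\begin{tabular}{p{0.3\textwidth}p{0.36\textwidth}p{0.24\textwidth}}
\hline
sequence & result & authors\\ \hline
non-degenerate linear recurrences & infinitely many prime divisors & P\'olya \cite{Polya}\\
linear recurrences (with some restrictions) & $\gg N/\log N$ primes divide the first $N$ terms & Shparlinski \cite{Shp}\\
partition numbers & $\gg\log N$ of the first $N$ terms are multiplicatively independent & Schinzel, Wirsing \cite{SW}\\
$\lfloor(3/2)^n\rfloor$, $\lfloor(4/3)^n\rfloor$ & infinitely many composite terms & Forman, Shapiro \cite{FS}\\
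$\lfloor\xi\alpha^n\rfloor$ for certain rational $\alpha$ & infinitely many composite terms & Dubickas, Novikas \cite{DN}\\ \hline
\end{tabular}
\end{table}

The simplest such sequence is $a_n=\lfloor\xi\alpha^n\rfloor$ with real $\xi>0$ and $\alpha>1$. In general it satisfies no linear recurrence and no known congruences, so the $p$-adic tools that work for recurrences are not available. If $\xi$ and $\alpha$ are algebraic, one can apply Baker's method to
\[
\log a_n-\log\xi-n\log\alpha .
\]
Whenever this expression is nonzero, one finds a prime factor of $a_n$ of size at least $(\log n)^{1+o(1)}$. We refer to Luca and Mignotte \cite{LM} for the arithmetic of rounded powers of algebraic numbers. If $\xi$ or $\alpha$ is transcendental, then even this argument breaks down.

In this paper we consider the problem of whether $a_n$ must have prime factors as large as a power of $n$, as the terms of a linear recurrence do. Apart from the cases that reduce to linear recurrences, we know of no earlier bound of this strength for any given $\xi$ and $\alpha$. We answer the question affirmatively for all $\xi$ and all $\alpha$ that are not roots of rational numbers. Some restriction is necessary, as $2^n$ shows. However, ours also excludes $\alpha=3/2$, and this case remains open.

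Section~\ref{sec:results} contains the precise statements and two open problems. Section~\ref{sec:tools} collects the results that we quote, and Section~\ref{sec:overview} explains the method. The proofs occupy Sections~\ref{sec:main} and~\ref{sec:further}.

\section{Notation and results}\label{sec:results}

The way of rounding plays no role. Throughout, $\xi>0$ and $\alpha>1$ are real numbers and $(a_n)$ is any sequence of integers with
\begin{equation}\label{eq:def}
a_n=\xi\alpha^n+O(1).
\end{equation}
We only consider indices so large that $a_n\ge2$. We write $P(a)$ for the greatest prime factor of $a$, and ``almost all $n$'' means all $n$ outside a set of natural density zero.

For a finite set $\A$ of indices let $r(\A)$ be the rank of the subgroup of $\QQ^*$ generated by the $a_n$ with $n\in\A$. We put $r(N)=r(\{N,\dots,2N\})$. The product $\prod_{n\in\A}a_n$ has at least $r(\A)$ distinct prime factors, and the largest of them is $\gg r(\A)\log r(\A)$.

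\begin{theorem}\label{thm:main}
Let $(a_n)$ satisfy \eqref{eq:def}, and assume that $\alpha^k\notin\QQ$ for all $k\ge1$.
\begin{enumerate}
\item[(a)] Let $\alpha$ be algebraic and $\delta>0$. Then there is a $c>0$ such that, for all large $N$, every set $\A\subset[N,2N]$ of at least $\delta N$ integers satisfies
\[
r(\A)\ge c\,\frac{N}{(\log N)^2}.
\]
\item[(b)] Let $\alpha$ be transcendental. Then there is a $c>0$ such that
\[
r(N)\ge c\sqrt N
\]
for infinitely many $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:P}
In case {\rm(a)}, for every function $\eta(n)$ tending to zero, we have $P(a_n)>\eta(n)\,n/\log n$ for almost all $n$. In case {\rm(b)} we have $P(a_n)\gg\sqrt n\log n$ for infinitely many $n$.
\end{corollary}

\begin{proof}
The terms with $n\in[N,2N]$ and $P(a_n)\le\eta(n)n/\log n$ involve only $o(N/(\log N)^2)$ primes. By (a) there are $o(N)$ of them. The second claim is immediate from (b).
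\end{proof}

\begin{remark}
Nothing is assumed about the arithmetic nature of $\xi$. Since $r(\A)\le N+1$, the bound in (a) is best possible apart from the logarithms.
\end{remark}

When a good transcendence measure for $\alpha$ is known, the proof of (b) gives a bound for every large $N$. We record the two most prominent cases.

\begin{theorem}\label{thm:pi}
Let $(a_n)$ satisfy \eqref{eq:def}. For all large $N$ we have
\[
r(N)\gg\frac{\sqrt N}{\log N}\quad\text{if }\alpha=\pi,
\qquad\qquad
r(N)\gg N^{1/3}\quad\text{if }\alpha=e.
\]
\end{theorem}

For transcendental $\alpha$ and almost all $n$ we can prove only a logarithmic bound. It matches what Baker's method gives for algebraic $\xi$ and $\alpha$.

\begin{theorem}\label{thm:log}
Let $(a_n)$ satisfy \eqref{eq:def}, assume that $\alpha^k\notin\QQ$ for all $k\ge1$, and let $0<\varepsilon<1$. Then for almost all $n$ we have
\[
P(a_n)>(1-\varepsilon)\frac{\log n\,\log\log n}{\log\log\log n}.
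\]
\end{theorem}

Two questions are left open by our method.

\begin{problem}
Is there a $\theta>0$ such that $P(\lfloor(3/2)^n\rfloor)>n^\theta$ for infinitely many $n$?
\end{problem}

\begin{problem}
Does $r(N)\ge N^{1-o(1)}$ hold for every transcendental $\alpha$?
\end{problem}

\section{Results from Diophantine approximation}\label{sec:tools}

For a polynomial $Q$ let $L(Q)$ be the sum of the absolute values of its coefficients. If $Q$ divides $R\ne0$ in $\ZZ[X]$, then a comparison of Mahler measures (see \cite[Section~1.6]{BG}) gives
\begin{equation}\label{eq:factor}
L(Q)\le2^{\deg Q}L(R).
\end{equation}
We use Siegel's lemma in the form of \cite[Lemma~2.9.1]{BG}.

\begin{proposition}[Siegel]\label{prop:siegel}
A system of $M$ homogeneous linear equations in $K>M$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a nonzero integer solution with entries of absolute value at most $(KA)^{M/(K-M)}$.
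\end{proposition}

The next statement is a special case of Gelfond's transcendence criterion; see \cite{Gelfond} or \cite{Brownawell}.

\begin{proposition}[Gelfond]\label{prop:gelfond}
There is an absolute constant $C_0$ with the following property. Let $\theta\in\mathbb C$ and $\kappa>0$. Suppose that for every large $N$ there is a nonzero $Q\in\ZZ[X]$ with
\[
\deg Q\le\kappa\sqrt N,\qquad\log L(Q)\le\kappa\sqrt N,\qquad|Q(\theta)|\le\exp(-C_0\kappa^2N).
\]
Then $\theta$ is algebraic.
\end{proposition}

The transcendence measures for $\pi$ and $e$ in \cite{NW} contain the following bounds.

\begin{proposition}[Nesterenko, Waldschmidt]\label{prop:NW}
There is an absolute constant $C$ such that, for every $T\ge2$, every nonzero $Q\in\ZZ[X]$ with $\deg Q\le T$ and $\log L(Q)\le T$ satisfies
\[
\log|Q(\pi)|\ge-CT^2(\log T)^2\qquad\text{and}\qquad\log|Q(e)|\ge-CT^3.
\]
\end{proposition}

Linear forms in logarithms are needed only for Theorem~\ref{thm:log}. We quote a special case of \cite[Corollary~2.3]{Matveev}.

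\begin{proposition}[Matveev]\label{prop:matveev}
Let $p_1,\dots,p_s$ be primes and $b_1,\dots,b_s$ integers with $|b_i|\le B$. If $\Lambda=\sum b_i\log p_i$ is nonzero, then
\[
\log|\Lambda|\ge-1.4\cdot30^{s+3}s^{4.5}(1+\log B)\log p_1\cdots\log p_s.
\]
\end{proposition}

In order to pass to dense sets of indices we use the theorem of \cite{Szemeredi}.

\begin{proposition}[Szemer\'edi]\label{prop:sz}
Given $\delta>0$ and $t\ge1$, there is a $K$ such that any $\delta K$ or more out of $K$ consecutive integers contain an arithmetic progression of length $t$.
\end{proposition}

The last fact is known (cf.\ Ferguson \cite{Ferguson}). We include its short proof.

\begin{lemma}\label{lem:conj}
Let $\beta>1$ be a real algebraic number, all of whose powers $\beta^k$, $k\ge1$, have the same degree. Then no other conjugate of $\beta$ has absolute value $\beta$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\ne\beta$ is a conjugate with $\gamma\bar\gamma=\beta^2$. Let $G$ be the Galois group of the normal closure of $\QQ(\beta)$, let $v$ be a place of this field, and put $\mathbf x(z)=(\log|\sigma z|_v)_{\sigma\in G}$. The vectors $\mathbf x(\beta)$, $\mathbf x(\gamma)$, $\mathbf x(\bar\gamma)$ are permutations of each other, so they have the same Euclidean norm. The first is the midpoint of the other two, so all three are equal. Hence $|\gamma/\beta|_v=1$ for all $v$, and $\gamma/\beta$ is a root of unity, say of order $k$. But then $\beta^k$ has smaller degree than $\beta$.
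\end{proof}

\section{Overview of the proofs}\label{sec:overview}

Each term gives a small linear form $\log a_n-\log\xi-n\log\alpha$, in which we know nothing about $\xi$ and $\alpha$. We therefore combine many of these forms in such a way that $\xi$ and $\alpha$ disappear. If the terms generate a group of rank $r$, then $2r+2$ differences of such forms are enough to make the $\log a_n$ disappear too, with coefficients of polynomial size. Consequently these differences can have only $O(r)$ different orders of magnitude.

One expects the $n$-th difference to have size about $\alpha^{-n}$. If $r$ is small, most of the differences must be far smaller than that, and we show that this is impossible. For algebraic $\alpha$ we use the conjugates of $\alpha$. For transcendental $\alpha$ we construct a polynomial that is very small at $\alpha$. Table~\ref{table:overview} displays the two arguments side by side.

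\begin{table}[h]
\caption{Structure of the proof of Theorem~\ref{thm:main}}\label{table:overview}
\begin{tabular}{p{0.45\textwidth}|p{0.45\textwidth}}
\hline
\textbf{$\alpha$ algebraic} & \textbf{$\alpha$ transcendental}\\ \hline
\multicolumn{2}{c}{Lemma~\ref{lem:scales}: only $O(r)$ orders of magnitude occur}\\ \hline
Lemma~\ref{lem:liouville}: nearby small differences come from the same recurrence &
Lemma~\ref{lem:run}: there are $\gg N/r$ small differences in a row\\
Lemma~\ref{lem:mult}: each order of magnitude occurs rarely &
Lemma~\ref{lem:poly}: $|Q(\alpha)|\le\alpha^{-N/2}$ for some $Q$ of size $\ll r+\log N$\\
Conclusion: $N\ll r(\log N)^2$ & Conclusion: $N\ll r^2$ infinitely often\\ \hline
\end{tabular}
\end{table}

Comparing multiplicative rank with small differences of logarithms is in the spirit of Schinzel and Wirsing \cite{SW}. The propagation of an integer relation along the sequence in Lemma~\ref{lem:poly} goes back to Thue \cite{Thue} and Pisot \cite{Pisot}.

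\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We always assume that $N$ is sufficiently large. The positive constants $C_1,C_2,\dots$ and all implied constants may depend on the sequence $(a_n)$, but not on $N$ or $\A$. Put
\[
d_n=a_{n+1}-\alpha a_n,\qquad
\Lambda_n=\log\frac{a_{n+1}}{a_n}-\log\alpha=\log\Bigl(1+\frac{d_n}{\alpha a_n}\Bigr).
\]
By \eqref{eq:def} the $d_n$ are bounded. For $d_n\ne0$ we define
\[
h_n=n-\frac{\log|d_n|}{\log\alpha},
\]
so that
\begin{equation}\label{eq:h}
|\Lambda_n|\asymp\alpha^{-h_n}\qquad\text{and}\qquad h_n\ge n-O(1).
\end{equation}
Let $\HH(\A)$ be the set of all $h_n$ with $n,n+1\in\A$ and $d_n\ne0$.

\begin{lemma}\label{lem:scales}
Let $\A\subset[N,3N]$ be nonempty and $r=r(\A)$. Then $\HH(\A)$ is covered by at most $3r$ intervals of length $C_1\log N$.
\end{lemma}

\begin{proof}
The $a_n$ with $n\in\A$ generate a group of positive rationals of rank $r\ge1$. Hence there are primes $p_1,\dots,p_r$ such that an element of this group equals $1$ as soon as its valuations at $p_1,\dots,p_r$ vanish.

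Suppose that $\HH(\A)$ contains elements $h_{n_1}<\dots<h_{n_{2r+2}}$ whose consecutive differences are at least $4\log N/\log\alpha$. Then $2r+2\le2N$, and \eqref{eq:h} gives
\begin{equation}\label{eq:decay}
0<|\Lambda_{n_{j+1}}|\le N^{-3}|\Lambda_{n_j}|.
\end{equation}
Consider the $r+1$ equations
\[
\sum_jx_j=0,\qquad\sum_jx_j\,v_{p_i}(a_{n_j+1}/a_{n_j})=0\quad(1\le i\le r)
\]
in the $2r+2$ unknowns $x_j$. Their coefficients are $O(N)$. By Proposition~\ref{prop:siegel} there is a nonzero integer solution with $x_j=O(N^2)$. It satisfies $\prod_j(a_{n_j+1}/a_{n_j})^{x_j}=1$ and therefore
\[
\sum_jx_j\Lambda_{n_j}=0.
\]
Let $j$ be the first index with $x_j\ne0$. The $j$-th term has absolute value at least $|\Lambda_{n_j}|$, while by \eqref{eq:decay} the later terms add up to $O(|\Lambda_{n_j}|/N)$. This is a contradiction.

So a maximal $(4\log N/\log\alpha)$-separated subset of $\HH(\A)$ has at most $2r+1\le3r$ elements, and the lemma follows.
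\end{proof}

\subsection*{The algebraic case}

Assume for the moment that
\begin{equation}\label{eq:stable}
\text{all powers $\alpha^k$, $k\ge1$, have the same degree $D\ge2$.}
\end{equation}
Let $\alpha=\alpha_1,\alpha_2,\dots,\alpha_D$ be the conjugates of $\alpha$, and write $z^{(j)}$ for the corresponding conjugates of $z\in\QQ(\alpha)$. Since the trace form is non-degenerate, there is a unique $\gamma_n\in\QQ(\alpha)$ with
\begin{equation}\label{eq:gamma}
a_{n+i}=\Tr(\gamma_n\alpha^i)=\sum_{j=1}^D\gamma_n^{(j)}\alpha_j^i\qquad(0\le i<D).
\end{equation}
It is nonzero because $a_n\ne0$. We put
\[
e_n=\max_{j\ge2}|\gamma_n^{(j)}|>0,\qquad\psi(n)=n-\frac{\log e_n}{\log\alpha}.
\]
Comparing \eqref{eq:gamma} with \eqref{eq:def} and inverting a Vandermonde matrix, we find
\begin{equation}\label{eq:gammasize}
\gamma_n=\xi\alpha^n+O(1),\qquad e_n=O(1).
\end{equation}

\begin{lemma}\label{lem:liouville}
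Assume \eqref{eq:stable}. If $n<m$ and $\max(e_n,e_m)<\alpha^{-C_2(m-n)}$, then $\gamma_m=\alpha^{m-n}\gamma_n$.
\end{lemma}

\begin{proof}
All $\gamma_n$ lie in the lattice dual to $\ZZ+\ZZ\alpha+\dots+\ZZ\alpha^{D-1}$. So there is a fixed positive integer $q$ such that $q\alpha$ and all $q\gamma_n$ are algebraic integers. Put $t=m-n\ge1$, $A=\max_j|\alpha_j|$ and $\Delta=\gamma_m-\alpha^t\gamma_n$. Then $q^{t+1}\Delta$ is an algebraic integer. By \eqref{eq:gammasize} we have $|\Delta|\ll\alpha^t$, and for $j\ge2$ we have $|\Delta^{(j)}|\le2A^t\max(e_n,e_m)$. If $\Delta\ne0$, taking the norm gives
\[
1\ll q^{D(t+1)}\alpha^t\bigl(2A^t\max(e_n,e_m)\bigr)^{D-1}.
\]
Since $D\ge2$, this implies $\max(e_n,e_m)\ge\alpha^{-C_2t}$ for a suitable $C_2$.
\end{proof}

\begin{lemma}\label{lem:mult}
Assume \eqref{eq:stable}. For every real $x$ there are at most $C_3\log N$ integers $n\in[N,3N]$ with $x\le\psi(n)<x+1$.
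\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of these $n$. By \eqref{eq:gammasize} they satisfy $n\le x+O(1)$, so only $O(1)$ of them have $x-n<1$. For each of the others, $x-n$ lies in a range $[T,2T)$ with $T\in\{1,2,4,\dots\}$. As $x-n$ is confined to an interval of length $2N$, only $O(\log N)$ values of $T$ occur. It is enough to show that each $T$ contributes $O(1)$ elements.

Split the range $T\le x-n<2T$ into $O(1)$ intervals of length less than $T/C_2$, and let $I$ be one of them. Every $n\in\mathcal X\cap I$ has $e_n\le\alpha^{-(x-n)}\le\alpha^{-T}$. By Lemma~\ref{lem:liouville} there is a single $\lambda\in\QQ(\alpha)^*$ with $\gamma_n=\lambda\alpha^n$ for all these $n$. Thus $\psi(n)$ equals one of the values
\[
\phi_j(n)=\Bigl(1-\frac{\log|\alpha_j|}{\log\alpha}\Bigr)n-\frac{\log|\lambda^{(j)}|}{\log\alpha}\qquad(2\le j\le D).
\]
The slope of $\phi_j$ depends only on $\alpha$ and is nonzero by Lemma~\ref{lem:conj}. Hence $\phi_j(n)\in[x,x+1)$ holds for only $O(1)$ integers $n$.
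\end{proof}

\begin{lemma}\label{lem:blocks}
Assume \eqref{eq:stable} and let $\A\subset[N,3N]$ be nonempty. Then there are at most $C_4\,r(\A)(\log N)^2$ integers $n$ with $n,n+1,\dots,n+D-1\in\A$.
\end{lemma}

\begin{proof}
Let $n$ be such an integer. From \eqref{eq:gamma} we get
\[
d_{n+i}=\sum_{j=2}^D(\alpha_j-\alpha)\gamma_n^{(j)}\alpha_j^i\qquad(0\le i\le D-2).
\]
The matrix $((\alpha_j-\alpha)\alpha_j^i)$ is invertible, so $\max_i|d_{n+i}|\asymp e_n$. Therefore $\psi(n)$ is within $O(1)$ of an element $h_{n+i}$ of $\HH(\A)$. By Lemma~\ref{lem:scales} all these values $\psi(n)$ lie in $O(r(\A)\log N)$ intervals of length one. Now apply Lemma~\ref{lem:mult}.
\end{proof}

We can now prove part (a), and we drop the assumption \eqref{eq:stable}. Choose $g\ge1$ such that the degree $D$ of $\alpha^g$ is minimal. By hypothesis $D\ge2$. If $g$ divides $k$, then $\alpha^k$ satisfies \eqref{eq:stable}.

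Let $K$ be given by Proposition~\ref{prop:sz} for the density $\delta/4$ and the length $gD$. Cover $[N,2N]$ by disjoint blocks of $K$ consecutive integers. At least $\delta N/(2K)$ blocks contain $\delta K/4$ or more elements of $\A$. In each of them $\A$ has a progression of length $gD$. Taking every $g$-th term, we obtain a progression of length $D$ whose difference $k\le K$ is divisible by $g$. At least $\delta N/(2K^3)$ of these progressions have the same difference $k$ and lie in the same residue class $\ell$ modulo $k$, where $0\le\ell<k$.

The sequence $a'_m=a_{km+\ell}$ satisfies \eqref{eq:def} with $\xi\alpha^\ell$ and $\alpha^k$ in place of $\xi$ and $\alpha$. The set $\{m:km+\ell\in\A\}$ lies in $[M,3M]$, where $M=\lfloor N/k\rfloor$. Lemma~\ref{lem:blocks}, applied to this sequence and this set, yields
\[
\frac{\delta N}{2K^3}\le C_4\,r(\A)(\log N)^2.
\]
Here $C_4$ depends on $(k,\ell)$, but there are only finitely many such pairs. This proves part (a).

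\subsection*{The transcendental case}

The next two lemmas are valid for every $\alpha>1$. In both of them we write $r=r(N)$ and assume that
\begin{equation}\label{eq:small}
r\le\sqrt N/200.
\end{equation}
We put $W=\lfloor N/(30r)\rfloor$. Then $W\ge6\sqrt N$ and $N/W\le31r$.

\begin{lemma}\label{lem:run}
Assume \eqref{eq:small}. There is an integer $u$ with $N\le u\le2N-3W$ such that $|d_n|\le\alpha^{-W}$ for $u\le n<u+3W$.
\end{lemma}

\begin{proof}
If $N\le n<2N$ and $|d_n|>\alpha^{-W}$, then $h_n-W<n\le h_n+O(1)$. By Lemma~\ref{lem:scales} all such $n$ lie in at most $3r$ intervals, each containing at most $2W$ integers. After removing these intervals from $[N,2N)$ we are left with at least $N-6rW\ge4N/5$ integers. They form at most $4r$ runs of consecutive integers, so one run has length at least $N/(5r)\ge3W$.
\end{proof}

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:small}. There is a nonzero $Q\in\ZZ[X]$ with
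\[
\max\bigl(\deg Q,\log L(Q)\bigr)\le C_5(r+\log N)\qquad\text{and}\qquad|Q(\alpha)|\le\alpha^{-N/2}.
\]
\end{lemma}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:run}. For a polynomial $R=\sum x_iX^i$ we write $R[n]=\sum x_ia_{n+i}$. Suppose that $R\in\ZZ[X]$ satisfies
\begin{equation}\label{eq:R}
\deg R\le W,\qquad L(R)<\alpha^W,\qquad R[u]=0.
\end{equation}
We claim that then
\begin{equation}\label{eq:prop}
R[n]=0\qquad(u\le n\le u+2W).
\end{equation}
Indeed, we have $R[n+1]=\alpha R[n]+\sum x_id_{n+i}$. If $R[n]=0$ and $u\le n<u+2W$, then the integer $R[n+1]$ has absolute value at most $L(R)\alpha^{-W}<1$. So \eqref{eq:prop} follows by induction.

We construct two polynomials with the property \eqref{eq:R}, one of small degree and one with small coefficients. For $1\le K\le W$ we have $(K+1)\max_{0\le i\le K}a_{u+i}\le\alpha^{3N}$. Thus Proposition~\ref{prop:siegel} gives a nonzero $R\in\ZZ[X]$ of degree at most $K$, with $R[u]=0$ and with coefficients bounded by $\alpha^{3N/K}$. Let $R_1$ be the polynomial obtained for $K=\lceil6N/W\rceil\le W$, and let $R_2$ be the one obtained for $K=W$. Both satisfy $L(R_i)\le(W+1)\alpha^{W/2}<\alpha^W$, and hence both satisfy \eqref{eq:prop}. Moreover,
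\[
\deg R_1\le187r,\qquad L(R_2)\le N\alpha^{93r}.
\]

Let $Q\in\ZZ[X]$ be a primitive greatest common divisor of $R_1$ and $R_2$. Then $\deg Q\le187r$, and \eqref{eq:factor} gives $L(Q)\le2^{187r}N\alpha^{93r}$. This is the first assertion.

We can write $Q=U_1R_1+U_2R_2$ with $U_1,U_2\in\QQ[X]$ of degree at most $W$. Hence $Q[u]=0$ by \eqref{eq:prop}. On the other hand, \eqref{eq:def} gives $Q[u]=\xi\alpha^uQ(\alpha)+O(L(Q))$. So $|Q(\alpha)|\ll L(Q)\alpha^{-N}$. Since $\log L(Q)\ll\sqrt N$, the second assertion follows.
\end{proof}

To prove part (b), choose $0<c\le1/200$ so small that $\kappa=2C_5c$ satisfies $C_0\kappa^2\le\frac12\log\alpha$. Suppose that $r(N)<c\sqrt N$ for all large $N$. Then the polynomials of Lemma~\ref{lem:poly} satisfy the hypotheses of Proposition~\ref{prop:gelfond} with $\theta=\alpha$. So $\alpha$ is algebraic, contrary to our assumption. This completes the proof of Theorem~\ref{thm:main}.

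\section{Proofs of Theorems \ref{thm:pi} and \ref{thm:log}}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
We may assume \eqref{eq:small}, since otherwise there is nothing to prove. Put $T=C_5(r+\log N)$, so that $2\le T\le N$. Lemma~\ref{lem:poly} and Proposition~\ref{prop:NW} give $N\ll T^2(\log N)^2$ if $\alpha=\pi$, and $N\ll T^3$ if $\alpha=e$. Both bounds for $r$ follow.
\end{proof}

In the last proof we cancel the unknown base between several linear forms before applying Matveev's bound. This device is used for Pillai-type equations by Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ}.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $y$ be the value of the claimed lower bound at $n=2N$, and let $\A$ be the set of $n\in[N,2N]$ with $P(a_n)\le y$. We fix $\delta>0$ and show that $|\A|\ge\delta N$ is impossible for large $N$.

For $n_1<n_2<n_3$ in $\A$ consider
\[
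\Lambda=(n_3-n_2)\log a_{n_1}-(n_3-n_1)\log a_{n_2}+(n_2-n_1)\log a_{n_3}.
\]
On inserting $\log a_n=\log\xi+n\log\alpha+O(\alpha^{-N})$, both $\log\xi$ and $\log\alpha$ cancel, so $|\Lambda|\ll N\alpha^{-N}$. At the same time $\Lambda$ is a linear form, with integer coefficients of size $O(N^2)$, in the logarithms of the primes up to $y$. Their number is
\[
s=(1-\varepsilon+o(1))\frac{\log N}{\log\log\log N},
\]
whence $(30\log y)^s=N^{1-\varepsilon+o(1)}$. If $\Lambda\ne0$, Proposition~\ref{prop:matveev} gives $\log|\Lambda|\ge-N^{1-\varepsilon+o(1)}$, which contradicts the upper bound. So $\Lambda=0$ for all triples. This means that there are positive reals $\zeta,\beta$ with $a_n=\zeta\beta^n$ for all $n\in\A$.

Suppose that $|\A|\ge\delta N$. Then two elements of $\A$ have a difference $k$ with $1\le k\le2/\delta$. Thus $\beta^k$ is rational, say $\beta^k=v/w$ in lowest terms with $w>0$, and \eqref{eq:def} gives
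\begin{equation}\label{eq:approx}
|\alpha^k-v/w|\ll\alpha^{k-N}.
\end{equation}
Some residue class modulo $k$ contains at least $\delta N/k$ elements of $\A$. Hence $\A$ contains $n$ and $n+jk$ for some $j\ge\delta^2N/3$. From $a_{n+jk}w^j=a_nv^j$ we see that $w^j$ divides $a_n$. As $a_n\le\alpha^{3N}$, we get $w\le\alpha^{9/\delta^2}$. So $k$ and $w$ are bounded independently of $N$. Since $\alpha^k$ is irrational, \eqref{eq:approx} fails for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem{Brownawell} W.~D. Brownawell. Sequences of Diophantine approximations. \emph{J. Number Theory}, 6:11--21, 1974.

\bibitem{DN} A.~Dubickas and A.~Novikas. Integer parts of powers of rational numbers. \emph{Math. Z.}, 251:635--648, 2005.

\bibitem{Ferguson} R.~Ferguson. Irreducible polynomials with many roots of equal modulus. \emph{Acta Arith.}, 78:221--225, 1997.

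\bibitem{FS} W.~Forman and H.~N. Shapiro. An arithmetic property of certain rational powers. \emph{Comm. Pure Appl. Math.}, 20:561--573, 1967.

\bibitem{Gelfond} A.~O. Gelfond. \emph{Transcendental and Algebraic Numbers}. Dover, New York, 1960.

\bibitem{HTVZ} S.~Heintze, R.~F. Tichy, I.~Vukusic, and V.~Ziegler. On the Diophantine equation $U_n-b^m=c$. \emph{Math. Comp.}, 92, 2023.

\bibitem{LM} F.~Luca and M.~Mignotte. Arithmetic properties of the integer part of the powers of an algebraic number. \emph{Glas. Mat. Ser. III}, 44:285--307, 2009.

\bibitem{Matveev} E.~M. Matveev. An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers.~II. \emph{Izv. Math.}, 64:1217--1269, 2000.

\bibitem{NW} Yu.~V. Nesterenko and M.~Waldschmidt. On the approximation of the values of exponential function and logarithm by algebraic numbers. \emph{Mat. Zapiski}, 2:23--42, 1996.

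\bibitem{Pisot} C.~Pisot. La r\'epartition modulo 1 et les nombres alg\'ebriques. \emph{Ann. Scuola Norm. Sup. Pisa}, 7:205--248, 1938.

\bibitem{Polya} G.~P\'olya. Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen. \emph{J. Reine Angew. Math.}, 151:1--31, 1921.

\bibitem{SW} A.~Schinzel and E.~Wirsing. Multiplicative properties of the partition function. \emph{Proc. Indian Acad. Sci. Math. Sci.}, 97:297--303, 1987.

\bibitem{Shp} I.~E. Shparlinski. The number of different prime divisors of recurrence sequences. \emph{Mat. Zametki}, 42:494--507, 1987.

\bibitem{Szemeredi} E.~Szemer\'edi. On sets of integers containing no $k$ elements in arithmetic progression. \emph{Acta Arith.}, 27:199--245, 1975.

\bibitem{Thue} A.~Thue. \"Uber eine Eigenschaft, die keine transcendente Gr\"osse haben kann. \emph{Kra. Vidensk. Selsk. Skrifter I. Mat. Nat. Kl.}, no.~20, 1912.

\end{thebibliography}

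\end{document}
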